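\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.9cm,right=2.9cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\rk}{\operatorname{rank}}

\title[Betti number estimation without a spectral gap]{Integer Laplacians, spectral gaps, and the quantum complexity of Betti number estimation}
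\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the problem of estimating a normalized Betti number of a simplicial complex on $n$ vertices up to an additive error $\eps$. The quantum algorithm of Lloyd, Garnerone and Zanardi solves it in polynomial time under a promise on the spectral gap of the combinatorial Laplacian. The complexity without this promise has been open. For fixed $\eps$ we show that the promise is unnecessary: a L\"uck type estimate yields a quantum algorithm with running time $n^{O(1/\eps)}$ for all complexes. For small $\eps$ we show that it is indispensable: given membership and sample access to the complex, every quantum algorithm needs $\exp(\eps^{-1/15})$ queries, already for dense complexes on about $1/\eps$ vertices. In particular, there is no algorithm of complexity $\poly(n,1/\eps)$ in this model. For complexes of bounded degree, we place the quantum query complexity between $\exp(\eps^{-1/2+o(1)})$ and $\exp(O(1/\eps))$.
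\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

\subsection{Background of results}
Betti numbers are the basic invariants of topological data analysis, and their estimation is one of the most studied candidates for a large quantum speedup. We refer to \cite{GCD22,Ber+24,SL23} for an account of the subject.

For a finite simplicial complex, the $k$-th Betti number $\beta_k$ is the dimension of the kernel of the combinatorial Laplacian $\Delta_k$. The size of this matrix is the number $f_k$ of $k$-faces, which may be exponential in the number $n$ of vertices. Exact computation and multiplicative approximation of $\beta_k$ are known to be hard \cite{CK24,SL23}, see also \cite{SSW26} for conditional average-case results. Much of the attention has therefore gone to the \emph{normalized} Betti number $\beta_k/f_k$, to be found up to an additive error $\eps$. Elek \cite{Ele10} showed that for complexes of bounded degree, the cost of such an estimate does not depend on $n$. For general complexes, Lloyd, Garnerone and Zanardi \cite{LGZ16} gave a quantum algorithm. If one can test membership in the complex and sample its $k$-faces, it runs in time
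\[
\poly(n,1/\eps,1/\gamma),
\]
where $\gamma$ is a promised lower bound for the smallest positive eigenvalue of $\Delta_k$. The classical algorithms in \cite{AGSS23,Ber+24} and the algorithms for persistent Betti numbers in \cite{Hay22,MGB22} depend on gap parameters as well.

Without the promise, what these methods estimate is the proportion of \emph{small} eigenvalues. This quantity is called an approximate Betti number by Gyurik, Cade and Dunjko \cite{GCD22}, and a quasi-Betti number by Cade and Crichigno \cite{CC24}. Both papers stress that a gap is required to identify it with the topological invariant, and \cite{CC24} records the complexity of the true Betti number problem as open, see also \cite{LKBH26} for the recent state of affairs. Good general bounds on the gap, as discussed by Friedman \cite{Fri98}, are not available: Black, Maxwell and Nayyeri \cite{BMN23} constructed complexes for which it is exponentially small. On the other hand, a few small eigenvalues do not affect an additive estimate. Even many of them would only defeat one particular algorithm.

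The aim of this paper is to decide whether the gap promise can be removed, that is, whether membership and sample access allow one to estimate $\beta_k/f_k$ in quantum time $\poly(n,1/\eps)$. We obtain the following.
\begin{itemize}
\item For every fixed $\eps$, the normalized Betti numbers of arbitrary complexes can be estimated in quantum polynomial time, see Theorem~\ref{thm:upper}. The same holds for persistent Betti numbers, see Corollary~\ref{cor:persistent}.
\item The dependence on $1/\eps$ cannot be polynomial. Every quantum algorithm needs a number of queries that is exponential in a power of $1/\eps$, see Theorem~\ref{thm:dense}. This is our main result.
\item In the bounded degree setting of Elek, the quantum query complexity is likewise exponential in a power of $1/\eps$, see Theorem~\ref{thm:bounded}.
\end{itemize}

\subsection{Description of results}
We now state these results and indicate the ideas behind them. The precise definitions are collected in Section~\ref{sec:prelim}. All Betti numbers are taken with real coefficients.

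\medskip

Let $\mu_k$ be the normalized eigenvalue counting measure of $\Delta_k$, so that $\mu_k(\{0\})=\beta_k/f_k$. The positive eigenvalues of a positive semi-definite integer matrix have product at least one. L\"uck \cite{Luc94} deduced from this that few of them are small, and thereby proved his approximation theorem for $\ell^2$-Betti numbers. The same principle underlies \cite{Ele10}. We use a version that is free of any bound on the degrees.

\medskip
{\bf Proposition A.} {\em For every finite simplicial complex with $f_k>0$ and all $0<\lambda<1$,
\[
\mu_k\big((0,\lambda]\big)\le \frac{\log(k+3)}{\log(1/\lambda)}.
\]}

Hence a cutoff that depends only on $k$ and $\eps$ can take the place of the gap.

\medskip
{\bf Theorem B.} {\em There is a quantum algorithm which, given membership access to a complex on $n$ vertices and uniformly random $k$-faces, estimates $\beta_k/f_k$ up to an error $\eps$ in time $\poly(n)\,(k+3)^{O(1/\eps)}$.}

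\medskip
These statements are proven in Proposition~\ref{prop:small} and Theorem~\ref{thm:upper}. For fixed $\eps$ and any $k$, we obtain polynomial time for the clique complex of every graph in which an inverse polynomial fraction of the $(k+1)$-sets are cliques. To our knowledge, all earlier guarantees of this kind assume a gap. The circuit is the one from \cite{LGZ16,GCD22}, and only its analysis is new. Integrality also enters the recent algorithms for log-determinants in \cite{Tha+26}.

\medskip

One might hope to remove the exponential dependence on $1/\eps$ by a different method. Our main theorem excludes this. We call a complex \emph{$k$-dense} if $f_k\ge\frac14\binom{n}{k+1}$. Faces of such a complex are easy to sample, so that sampling is not the source of the difficulty.

\medskip
{\bf Theorem C.} {\em Let $\eps>0$ be sufficiently small, let $n\ge1/\eps$ be even, and let $k=n/2-1$. Every quantum algorithm which distinguishes $k$-dense complexes on $n$ vertices with $\beta_k=0$ from those with $\beta_k\ge3\eps f_k$ makes at least $\exp(\eps^{-1/15})$ membership queries.}

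\medskip
The proof is given in Theorem~\ref{thm:dense}. Combining Theorems~B and~C, the query complexity of the problem is polynomial in $n$ for constant $\eps$, superpolynomial but quasi-polynomial for $\eps=(\log n)^{-16}$, and at least $\exp(n^{1/15})$ for $\eps=1/n$. Under an inverse polynomial gap promise, it is polynomial in all three cases. We are not aware of an earlier unconditional superpolynomial quantum lower bound for the normalized problem at inverse polynomial accuracy.

The argument rests on the fact that a rank is an exact invariant, whereas queries reveal only approximate information. Let $c$ be a random polynomial of degree about $\sqrt m$ on $\{0,1\}^m$ with very large integer coefficients, and let $\chi$ be the parity function. We show that a quantum algorithm with few queries cannot tell $c$ from $c+\chi$. Multiplication by $c$ raises degrees only slightly, while multiplication by $\chi$ exchanges low and high degrees, as in Smolensky's circuit lower bound \cite{Smo87}. With the fast Walsh transform, this becomes a sparse linear system with coefficients $\pm1$. Its solution space has relative dimension of order $1/m$ in the first case and is zero in the second. We then realize the system inside the boundary matrix of a dense complex.

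\medskip

The same linear system can be realized by surfaces, with a much smaller loss.

\medskip
{\bf Theorem D.} {\em For complexes with vertex degrees at most $D$, the number $\beta_k/n$ can be estimated up to an error $\eps$ with $\exp(O_D(1/\eps))$ quantum queries. For $D=8$ and $k=2$, at least $\exp\big(\Omega(\eps^{-1/2}/\log(1/\eps))\big)$ quantum queries are necessary.}

\medskip
This is Theorem~\ref{thm:bounded}. We point out two limitations. The exponents in our upper and lower bounds do not match. Moreover, the lower bounds concern query access. A clique complex is determined by $\binom n2$ queries, so they do not decide its time complexity at inverse polynomial accuracy.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes the notation for complexes, query algorithms and functions on the cube. The upper bounds are derived in Section~\ref{sec:luck}. In Section~\ref{sec:hiding} we hide the parity function behind a random polynomial, and in Section~\ref{sec:system} we construct the linear system that detects it. Dense complexes are treated in Section~\ref{sec:dense}, and complexes of bounded degree in Section~\ref{sec:bounded}. An interpolation lemma used in Section~\ref{sec:hiding} is proven in the supplementary Section~\ref{sec:supplement}.

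\section{Preliminaries}\label{sec:prelim}

This section contains the definitions and the one algorithmic result that we take from the literature.

\subsection{Complexes and Laplacians}
A \emph{complex} $K$ on an ordered set of $n$ vertices is a family of subsets that is closed under taking subsets. Its members of cardinality $k+1$ are the \emph{$k$-faces}. Their number is $f_k=f_k(K)$, and they form an orthonormal basis of the real vector space $C_k(K)$. The boundary map $\partial_k\colon C_k(K)\to C_{k-1}(K)$ is given by $\partial_0=0$ and
\[
\partial_k\sigma=\sum_{i=0}^k(-1)^i\,(\sigma\setminus\{v_i\}),\qquad \sigma=\{v_0<\dots<v_k\},\quad k\ge1.
\]
The \emph{combinatorial Laplacian} is $\Delta_k=\partial_k^{\top}\partial_k+\partial_{k+1}\partial_{k+1}^{\top}$, and the \emph{$k$-th Betti number} is
\[
\beta_k(K)=\dim\ker\Delta_k=f_k-\rk\partial_k-\rk\partial_{k+1}.
\]
If $f_k>0$, we denote by $\mu_k(I)$ the number of eigenvalues of $\Delta_k$ in a set $I\subseteq\R$, divided by $f_k$. Eigenvalues are always counted with multiplicity.

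\subsection{Query algorithms}
Let $O$ be a function whose values are bit strings of a fixed length. A \emph{query} to $O$ is the unitary map $|i,b\rangle\mapsto|i,b\oplus O(i)\rangle$, tensored with the identity on a workspace. A \emph{quantum algorithm with $T$ queries} applies to a fixed state $T$ queries, interlaced with unitaries that do not depend on $O$, and then measures. This includes classical randomized algorithms. We say that an algorithm \emph{estimates} a quantity, or \emph{distinguishes} two classes of inputs, if it succeeds with probability at least $2/3$ on every admissible input.

A \emph{membership query} to a complex $K$ is a query to its indicator function. \emph{Sample access} means that independent uniformly random $k$-faces are supplied at unit cost. This is the access model of \cite{AGSS23}. The \emph{time} of an algorithm counts queries, samples and elementary gates. If every vertex of $K$ lies in at most $D$ edges, we also consider \emph{star queries}. Such a query takes a vertex and returns the ordered list of all faces containing it.

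\medskip

The next statement is the standard combination of sparse Hamiltonian simulation \cite{BCK15} with phase estimation \cite{Kit95}, see \cite{LGZ16,GCD22}.

\begin{prop}\label{prop:phase}
Let $H$ be a positive semi-definite integer $N\times N$ matrix with at most $s$ non-zero entries per row, each of absolute value at most $s$. Suppose that a subroutine lists the non-zero entries of a given row. For $0<\lambda,\eta<1$, there is a quantum circuit with $\poly(s,1/\lambda,1/\eta)$ calls to the subroutine and $\poly(s,1/\lambda,1/\eta,\log N)$ further gates which behaves as follows on a unit eigenvector of $H$. It accepts with probability at least $1-\eta$ if the eigenvalue is $0$, and with probability at most $\eta$ if the eigenvalue exceeds $\lambda$.
\end{prop}

\subsection{Functions on the cube}
Let $Q_m=\{0,1\}^m$, with addition modulo $2$, unit vectors $e_1,\dots,e_m$ and Hamming weight $|x|$. Every function $Q_m\to\R$ is a unique linear combination of the monomials $x^S=\prod_{i\in S}x_i$. We write $\cP_j$ for the span of the monomials with $|S|\le j$. Then $\cP_i\cdot\cP_j\subseteq\cP_{i+j}$, and the characters $x\mapsto(-1)^{x\cdot z}$ with $|z|\le j$ form a second basis of $\cP_j$. The \emph{parity function} is $\chi(x)=(-1)^{|x|}$.

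The \emph{Walsh transform} $Fu(x)=\sum_z(-1)^{x\cdot z}u(z)$ satisfies $F^2=2^m\,\mathrm{Id}$ and factors as
\[
F=F_m\cdots F_1,\qquad F_iu(x)=(-1)^{x_i}u(x)+u(x+e_i).
\]
A function $y$ belongs to $\cP_j$ if and only if $Fy(z)=0$ whenever $|z|>j$.

\section{A L\"uck type estimate and algorithms without a gap}\label{sec:luck}

We first bound the number of small positive eigenvalues, and then turn this bound into an algorithm. The following lemma is the determinant argument of \cite{Luc94}. Passing to a basis of columns removes the usual dependence on the operator norm.

\begin{lem}\label{lem:luck}
Let $B$ be an integer matrix of rank $r$ whose columns have squared Euclidean norm at most $s$. For $0<\lambda<1$, each of $BB^{\top}$ and $B^{\top}B$ has at most $r\log(1+s)/\log(1/\lambda)$ eigenvalues in $(0,\lambda]$.
\end{lem}

\begin{proof}
The two matrices have the same positive eigenvalues. Let $B_0$ consist of $r$ linearly independent columns of $B$. Then $BB^{\top}$ and $B_0B_0^{\top}$ have the same range, and $BB^{\top}-B_0B_0^{\top}$ is positive semi-definite. By the min-max principle on this range, it suffices to bound the number $j$ of eigenvalues of $B_0^{\top}B_0$ in $(0,\lambda]$.

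Let $\lambda_1,\dots,\lambda_r$ be all eigenvalues of this positive definite integer matrix. Their product is at least $1$, and their sum is at most $rs$. By concavity of the logarithm,
\[
0\le\sum_{i=1}^r\log\lambda_i\le j\log\lambda+\sum_{i=1}^r\log(1+\lambda_i)\le j\log\lambda+r\log(1+s).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:small}
For every complex with $f_k>0$ and all $0<\lambda<1$, we have
\[
\mu_k\big((0,\lambda]\big)\le\frac{\log(k+3)}{\log(1/\lambda)}.
\]
\end{prop}

\begin{proof}
Since $\partial_k\partial_{k+1}=0$, the two summands of $\Delta_k$ have orthogonal ranges. Hence the positive eigenvalues of $\Delta_k$ are those of the two summands taken together. The columns of $\partial_k$ and $\partial_{k+1}$ have squared norm at most $k+2$, and the ranks of these matrices add up to at most $f_k$. Now apply Lemma~\ref{lem:luck} to both.
\end{proof}

\begin{thm}[Estimation without a gap]\label{thm:upper}
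Let $0<\eps<1$. Given membership and sample access to a complex on $n$ vertices with $f_k>0$, a quantum algorithm can estimate $\beta_k/f_k$ up to an error $\eps$ in time $\poly(n)\,(k+3)^{O(1/\eps)}$.
\end{thm}

\begin{proof}
Extend $\Delta_k$ by zero to a matrix indexed by all sets of vertices. A row has at most $n^2$ non-zero entries, each of absolute value at most $n$, and it can be computed with $O(n^2)$ membership queries. Take the circuit of Proposition~\ref{prop:phase} with
\[
\lambda=(k+3)^{-2/\eps},\qquad \eta=\eps/8,
\]
and run it on a uniformly random $k$-face. The input is then the maximally mixed state on $C_k(K)$, which is also the uniform mixture over an eigenbasis of $\Delta_k$. So the acceptance probability $p$ satisfies
\[
\mu_k(\{0\})-\eta\le p\le\mu_k(\{0\})+\mu_k\big((0,\lambda]\big)+\eta.
\]
Proposition~\ref{prop:small} gives $\mu_k((0,\lambda])\le\eps/2$, whence $|p-\beta_k/f_k|\le5\eps/8$. Finally, $O(\eps^{-2})$ independent runs determine $p$ up to $3\eps/8$ with probability at least $2/3$.
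\end{proof}

For complexes $K\subseteq K'$, the \emph{persistent Betti number} $\beta_k(K,K')$ is the rank of the induced map $H_k(K;\R)\to H_k(K';\R)$.

\begin{cor}\label{cor:persistent}
Given membership access to $K\subseteq K'$ and sample access to $K'$, the number $\beta_k(K,K')/f_k(K')$ can be estimated up to an error $\eps$ in quantum time $\poly(n)\,(k+3)^{O(1/\eps)}$.
\end{cor}

\begin{proof}
Let $\partial$ denote the boundary maps of $K'$, and let $P$ be the orthogonal projection of $C_k(K')$ onto $C_k(K)$. The $k$-cycles of $K$ form a space of dimension $f_k(K)-\rk(\partial_kP)$. Those that bound in $K'$ form the kernel of $1-P$ on the range of $\partial_{k+1}$. Thus
\[
\beta_k(K,K')=f_k(K)-\rk(\partial_kP)-\rk\partial_{k+1}+\rk\big((1-P)\partial_{k+1}\big).
\]
The ratio $f_k(K)/f_k(K')$ is estimated by sampling. Each of the three ranks is the rank of a sparse matrix $B^{\top}B$ or $BB^{\top}$ on $C_k(K')$ to which Lemma~\ref{lem:luck} applies with $s=k+2$. We estimate all four normalized terms up to $\eps/4$ as above, and take medians of a constant number of trials to reduce the failure probability.
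\end{proof}

\section{Hiding parity behind a polynomial of low degree}\label{sec:hiding}

This section provides the query problem from which both lower bounds are derived. From here on, we fix an integer $d\ge2$ and set
\begin{equation}\label{eq:param}
m=4d^2,\qquad \ell=\lceil\log_2m\rceil+1,\qquad \kappa=(16/13)^{\lfloor d/\ell\rfloor},\qquad \Lambda=2^{(\ell+1)d},\qquad L=9(\ell+1)d.
\end{equation}
We have $\Lambda\ge(4m)^d\ge2^{12}$ and $2^L=\Lambda^9$. Since $\ell+1\le4d$, we also have $L\le9m$. Moreover, $\kappa=\exp(\Omega(d/\log d))$ as $d\to\infty$.

Let $\cC$ be the set of all functions $c\colon Q_m\to\Z\cap[-2^{L-1},2^{L-1})$, and put
\[
\cC_0=\{c\in\cC:\ c\in\cP_d\},\qquad \cC_1=\{c\in\cC:\ c-\chi\in\cP_d\}.
\]

\begin{defn}[Local families]
A family of functions $(O_c)_{c\in\cC}$ with common domain and range is \emph{local} if for every argument $i$ there is some $x\in Q_m$ such that $O_c(i)$ depends on $c$ only through the value $c(x)$.
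\end{defn}

\begin{prop}\label{prop:hiding}
Let $(O_c)_{c\in\cC}$ be a local family. Every quantum algorithm which distinguishes $c\in\cC_0$ from $c\in\cC_1$ by queries to $O_c$ makes more than $\kappa/2$ queries.
\end{prop}

For the proof we need to know that parity looks like a polynomial of low degree on every small set. The next lemma is proven in Section~\ref{sec:supplement}.

\begin{lem}\label{lem:interpolation}
For every $U\subseteq Q_m$ with $|U|\le\kappa$, there are integers $b_S$, $|S|\le d$, such that
\[
\chi(x)=\sum_{|S|\le d}b_Sx^S\quad\text{for all }x\in U,\qquad\text{and}\qquad\sum_{|S|\le d}|b_S|\le\Lambda.
\]
\end{lem}

We combine this with the polynomial method of Beals, Buhrman, Cleve, Mosca and de~Wolf \cite{BBCMW01}. Masking a small quantity by a much larger random one is familiar from cryptography as noise flooding. To make it effective against queries in superposition, we choose a mask whose Fourier transform has small support.

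\begin{proof}[Proof of Proposition~\ref{prop:hiding}]
Suppose that an algorithm makes $T\le\kappa/2$ queries, and that its acceptance probability $p\colon\cC\to[0,1]$ is at least $2/3$ on $\cC_0$ and at most $1/3$ on $\cC_1$.

\medskip
\emph{Step 1: The spectrum of $p$.} By locality, every matrix entry of the query operator is a function of a single value of $c$. Each final amplitude is therefore a sum of functions of at most $T$ values, and $p$ is a sum of functions of at most $2T$ values. Put $M=2^L$ and $\zeta=\exp(2\pi i/M)$, and identify $\cC$ with the group $(\Z/M\Z)^{Q_m}$. With $\langle\varphi,c\rangle=\sum_x\varphi(x)c(x)$, we obtain a Fourier expansion
\[
p(c)=\sum_{\varphi}\widehat p(\varphi)\,\zeta^{\langle\varphi,c\rangle}
\]
in which only functions $\varphi\colon Q_m\to\Z/M\Z$ with at most $\kappa$ non-zero values occur.

\medskip
\emph{Step 2: The random polynomial.} Let $R=\Lambda^3$, and consider the Fej\'er distribution
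\[
\nu(a)=\frac1{MR}\Big|\sum_{j=0}^{R-1}\zeta^{ja}\Big|^2,\qquad a\in\Z\cap[-M/2,M/2).
\]
Expanding the square shows that $\nu$ has total mass $1$. It also shows that $\sum_a\nu(a)\zeta^{ja}=0$, unless $j$ is congruent modulo $M$ to an integer of absolute value less than $R$. Let $\xi_S$, $|S|\le d$, be independent random integers with law $\nu$, and set
\[
h=\sum_{|S|\le d}\xi_Sx^S\in\cP_d.
\]
The sum has at most $(m+1)^d\le\Lambda$ terms. From $|\sin(\pi a/M)|\ge2|a|/M$ we get $\nu(a)\le M/(4Ra^2)$ for $a\ne0$. For the integer $A=M/(4\Lambda)$, this gives
\[
\mathbb P\big(|\xi_S|>A\big)\le\frac{M}{2RA}=\frac2{\Lambda^2}.
\]
So with probability at least $1-2/\Lambda$, we have $|h|\le M/4$ on all of $Q_m$. In that event, reduction modulo $M$ changes neither $h$ nor $h+\chi$, and we have $h\in\cC_0$ and $h+\chi\in\cC_1$. Consequently, the function
\[
g\colon\Z/M\Z\to[0,1],\qquad g(t)=\E\,p(h+t\chi \bmod M),
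\]
satisfies
\begin{equation}\label{eq:far}
g(0)-g(1)\ge\frac13-\frac4\Lambda.
\end{equation}

\medskip
\emph{Step 3: The function $g$ varies slowly.} By independence,
\[
g(t)=\sum_\varphi\widehat p(\varphi)\,\zeta^{t\langle\varphi,\chi\rangle}\prod_{|S|\le d}\E\,\zeta^{\xi_S\langle\varphi,x^S\rangle}.
\]
Consider some $\varphi$ whose term does not vanish. By Step~2, each $\langle\varphi,x^S\rangle$ has a representative of absolute value less than $R$. By Step~1, we may apply Lemma~\ref{lem:interpolation} to the support of $\varphi$. It follows that
\[
\langle\varphi,\chi\rangle=\sum_{|S|\le d}b_S\langle\varphi,x^S\rangle
\]
has a representative of absolute value at most $\Lambda R=\Lambda^4$. Hence $g(t)=\sum_{|j|\le\Lambda^4}\widehat g(j)\zeta^{jt}$. These frequencies are distinct modulo $M$, and $|\widehat g(j)|\le1$ because $0\le g\le1$. We conclude that
\[
|g(0)-g(1)|\le\sum_{|j|\le\Lambda^4}\frac{2\pi|j|}M=\frac{2\pi\Lambda^4(\Lambda^4+1)}{\Lambda^9}\le\frac7\Lambda.
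\]
Since $\Lambda\ge2^{12}$, this contradicts \eqref{eq:far}.
\end{proof}

\section{Sparse linear systems that detect the degree}\label{sec:system}

We now separate $\cC_0$ from $\cC_1$ by the dimension of a solution space. The systems we use have the following form.

\begin{defn}[Cube systems]\label{def:system}
A \emph{cube system} consists of finite sets $\cA$ and $\cB$, unknown functions $u_a\colon Q_m\to\R$ for $a\in\cA$, and for each $b\in\cB$ an equation
\begin{equation}\label{eq:system}
\sum_{j=1}^{j_b}s_{b,j}(x)\,u_{a(b,j)}(x+\theta_{b,j})=0\qquad\text{for all }x\in Q_m.
\end{equation}
Here $1\le j_b\le3$, the \emph{shifts} $\theta_{b,j}$ belong to $\{0,e_1,\dots,e_m\}$, and the \emph{signs} $s_{b,j}(x)$ belong to $\{-1,1\}$. We require that no unknown occurs twice in the same equation, and that every unknown occurs in at least one and at most three equations.
\end{defn}

\begin{prop}\label{prop:system}
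There are cube systems $\cS_c$, $c\in\cC$, with the following properties.
\begin{enumerate}
\item[(i)] We have $|\cA|\le63m$ and $|\cB|\le84m$.
\item[(ii)] Only the signs depend on $c$, and $s_{b,j}(x)$ depends on $c$ only through $c(x)$.
\item[(iii)] The solution space of $\cS_c$ has dimension at least $2^m/10$ if $c\in\cC_0$, and it is zero if $c\in\cC_1$.
\end{enumerate}
\end{prop}

The solution space will be isomorphic to
\[
W(c)=\big\{y\in\cP_{m/2-d}:\ (2c+1)\,y\in\cP_{m/2}\big\}.
\]

\begin{lem}\label{lem:dichotomy}
If $c\in\cC_0$, then $\dim W(c)\ge2^m/10$. If $c\in\cC_1$, then $W(c)=0$.
\end{lem}

\begin{proof}
If $c\in\cC_0$, then $2c+1\in\cP_d$, and so $W(c)=\cP_{m/2-d}$. Every binomial coefficient $\binom mj$ is at most $2^m\sqrt{2/(\pi m)}$. By symmetry of the binomial coefficients and since $m=4d^2$,
\[
2^{-m}\dim\cP_{m/2-d}\ge\frac12-d\sqrt{\frac2{\pi m}}=\frac12-\frac1{\sqrt{2\pi}}>\frac1{10}.
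\]
If $c\in\cC_1$, then $2c+1-2\chi\in\cP_d$, so that $y\in W(c)$ implies $\chi y\in\cP_{m/2}$. But multiplication by $\chi$ sends a character of weight $j$ to one of weight $m-j$. Thus $\chi y$ is a combination of characters of weight at least $m/2+d$, and $y=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:system}]
Write the integer $c(x)+2^{L-1}$ with $L$ binary digits, and replace each digit $0$ by $-1$. This yields signs $\delta_1(x),\dots,\delta_L(x)$, determined by $c(x)$, with
\[
2c(x)+1=\sum_{j=1}^L\delta_j(x)\,2^{L-j}.
\]
Let $\iota_j(x)=1$ if $|x|>j$, and $\iota_j(x)=-1$ otherwise. The equation $u+\iota_ju=0$ then says that $u$ vanishes at all points of weight greater than $j$. With the convention $w_0=z_L$, consider the equations
\begin{align*}
&u_0+\iota_{m/2-d}\,u_0=0, && u_i=F_iu_{i-1}\quad(1\le i\le m),\\
&z_1=\delta_1u_m, && z_j'=z_j+z_j,\quad z_{j+1}=z_j'+\delta_{j+1}u_m\quad(1\le j<L),\\
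&w_m+\iota_{m/2}\,w_m=0, && w_i=F_iw_{i-1}\quad(1\le i\le m).
\end{align*}
A solution is determined by $y=u_m=Fu_0$, and the first line says that $y\in\cP_{m/2-d}$. The second line is Horner's scheme and gives $z_L=(2c+1)y$. The third line says that $z_L\in\cP_{m/2}$. Hence the solution space is isomorphic to $W(c)$.

There are $2m+2L+1\le21m$ equations, each of the form \eqref{eq:system} with at most three terms. To meet the requirements on occurrences, replace an unknown $u$ that appears in $t$ terms by copies $u^{(1)},\dots,u^{(t)}$, one for each term, and add the equations $u^{(i)}-u^{(i+1)}=0$ for $i<t$. The solution space stays the same up to isomorphism. We end up with at most $63m$ unknowns and at most $84m$ equations. Property (ii) holds by construction, and (iii) is Lemma~\ref{lem:dichotomy}.
\end{proof}

\section{A query lower bound for dense complexes}\label{sec:dense}

Our next task is to place the systems $\cS_c$ inside the boundary matrix of a simplex, in so many copies that they account for a fraction $1/\poly(m)$ of all faces. In Section~\ref{sec:lines} we pass to a geometric normal form that needs only $O(\log m)$ additional coordinates. The complexes are built in Section~\ref{sec:embedding}.

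\subsection{Line systems}\label{sec:lines}
Let $\Omega$ be a product of finite sets with at least two elements each, called \emph{alphabets}. A \emph{line} is a subset of $\Omega$ obtained by fixing all coordinates but one. A \emph{line system} is a pair $(U,E)$, where $U\subseteq\Omega$ and $E$ is a set of lines. Its \emph{solutions} are the functions $f\colon U\to\R$ with
\[
\sum_{p\in\Gamma\cap U}f(p)=0\qquad\text{for all }\Gamma\in E.
\]
We set $r=\lceil\log_2(84m)\rceil$ and work with
\[
\Omega=Q_m\times\Xi,\qquad\Xi=\{0,1\}^r\times\{0,1\}^r\times\{0,1,2,3\}\times\{0,1\}\times\{0,1\}^4.
\]
Every bit counts as a separate coordinate. So $\Xi$ has $2r+5$ alphabets with two letters and one alphabet with four letters.

\begin{lem}\label{lem:lines}
There are line systems $(U_c,E_c)$ in $\Omega$, $c\in\cC$, whose solution spaces are isomorphic to those of $\cS_c$. Whether a given point lies in $U_c$, or a given line lies in $E_c$, depends on at most one value of $c$.
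\end{lem}

\begin{proof}
Label the elements of $\cA$ by distinct strings in $\{0,1\}^r$, and likewise those of $\cB$. We write the points of $\Omega$ as $(x,\alpha,\beta,h,\gamma,\pi)$. For $0\le i\le4$, let $\pi_i$ be the string of $i$ ones followed by $4-i$ zeros. A point is \emph{in phase $i$} if $\pi=\pi_i$. For $x\in Q_m$ and $a\in\cA$, the point $(x,a,0,0,0,\pi_0)$ is called a \emph{root}. It will carry the value $u_a(x)$.

\medskip
\emph{The routes.} Fix $b\in\cB$, $j\le j_b$ and $x\in Q_m$, and put $a=a(b,j)$ and $\theta=\theta_{b,j}$. We define a \emph{route} in $\Omega$, each of whose \emph{steps} changes one coordinate. It starts at the root $(x+\theta,a,0,0,0,\pi_0)$ and passes from one phase to the next by a step in $\pi$. Within the phases, it acts as follows.
\begin{itemize}
\item In phase $0$, change $\beta$ from $0$ to $b$ by switching on bits from left to right.
\item In phase $1$, either do nothing, or make a \emph{detour} by changing $h$ from $0$ to the least element of $\{1,2,3\}\setminus\{j\}$.
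\item In phase $2$, change $h$ to $j$. Then set $\gamma=\theta\cdot x$.
\item In phase $3$, change the first component from $x+\theta$ to $x$. Then switch off the bits of $\alpha$ from left to right.
\item In phase $4$, set $\gamma=0$.
\end{itemize}
An instruction that changes nothing is not counted as a step. The route visits no point twice and ends at $(x,0,b,j,0,\pi_4)$. The detour increases the number of steps by exactly one. We take it or omit it so that
\begin{equation}\label{eq:sign}
(-1)^{\text{number of steps}}=s_{b,j}(x).
\end{equation}
Let $U_c$ be the set of all points on all routes. Let $E_c$ consist of the lines along which a step is made, together with the lines
\[
\Gamma_{b,x}=\big\{(x,0,b,h,0,\pi_4):\ 0\le h\le3\big\},\qquad b\in\cB,\ x\in Q_m.
\]

\medskip
\emph{Different routes meet only in phase $0$.} In phases $1$ and $2$, a point displays $(\alpha,\beta)=(a,b)$. This determines $j$, since no unknown occurs twice in an equation, and hence also $\theta$ and $x$. In phases $3$ and $4$, a point displays $(\beta,h)=(b,j)$, which determines $\theta$. In phase $3$, its first component is $x$ or $x+\theta$, and $\gamma=\theta\cdot x$ then determines $x$. In phase $4$, its first component is $x$.

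It follows that every point of $U_c$ other than a root has a unique predecessor, common to all routes through it. In phase $0$, this predecessor is obtained by switching off the rightmost non-zero bit of $\beta$. So the steps form a forest on $U_c$ with one tree for each root.

\medskip
\emph{The solutions.} The line of a step meets $U_c$ only in the two ends of that step. This is clear if the alphabet has two letters. A step in $h$ takes place in phase $1$ or $2$. There, all points of $U_c$ on its line belong to the same route, and this route makes only one step in $h$ during the phase.

The equation of a step from $p$ to $p'$ thus reads $f(p')=-f(p)$. These equations leave the values at the roots free and determine all other values. Denote the value at the root $(x,a,0,0,0,\pi_0)$ by $u_a(x)$. By \eqref{eq:sign}, the value at the end of the route for $(b,j,x)$ is $s_{b,j}(x)\,u_{a(b,j)}(x+\theta_{b,j})$. The line $\Gamma_{b,x}$ meets $U_c$ exactly in these ends for $j\le j_b$, so its equation is \eqref{eq:system} at the point $x$. This proves the first assertion.

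\medskip
\emph{Dependence on $c$.} Only the detours depend on $c$. The detour of the route for $(b,j,x)$ affects only points and lines on which the first three components are constantly $(x+\theta,a,b)$. This triple determines the route, and the detour is determined by $c(x)$.
\end{proof}

\subsection{From line systems to complexes}\label{sec:embedding}

\begin{prop}\label{prop:dense}
There is an absolute constant $C$ such that the following holds. Let $n\ge Cm^2$ be even and let $k=n/2-1$. Then there are $k$-dense complexes $K_c$, $c\in\cC$, on $n$ vertices whose indicator functions form a local family, and which satisfy
\[
\beta_k(K_c)\ge\frac{f_k(K_c)}{Cm^7}\quad\text{for }c\in\cC_0,\qquad\beta_k(K_c)=0\quad\text{for }c\in\cC_1.
\]
\end{prop}

\begin{proof}
We single out the following vertices: an \emph{apex} $o$, one vertex for each of the $v=4r+14$ letters of the alphabets of $\Xi$, and $4m$ disjoint \emph{pairs}, numbered from $1$ to $4m$. These are $q=1+v+8m=O(m)$ vertices, so we may assume that $n\ge4q^2$. We order all $n$ vertices so that $o$ comes first and so that every alphabet and every pair is an interval.

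Put $N=\binom n{k+1}$, and let $\sigma$ be a uniformly random $(k+1)$-set. If we reveal the membership of $i\le q$ given vertices one at a time, each outcome has conditional probability at least $1/2-i/n$. Hence
\begin{equation}\label{eq:pattern}
\mathbb P\big(\sigma\text{ has a prescribed intersection with these $i$ vertices}\big)\ge2^{-i}\Big(1-\frac{2i^2}n\Big).
\end{equation}

\medskip
\emph{Step 1: Many copies of $\Omega$.} For a set $\sigma$ of vertices, let $\omega_i(\sigma)\in\{0,1,2\}$ be the number of its elements in the $i$-th pair. At least half of the $2^{8m}$ subsets of the union of the pairs have $\omega_i=1$ for at least $m$ indices $i$. The vector $(\sum_i\omega_i,\sum_ii\omega_i)$ takes at most $9m\cdot21m^2\le200m^3$ values. We fix a value $(t_0,t_1)$ that is taken by at least $2^{8m}/(400m^3)$ of these subsets.

Let $\cG$ be the family of all $(k+1)$-sets $\sigma$ such that
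\begin{itemize}
\item $o\notin\sigma$, and $\sigma$ contains exactly one letter of each alphabet of $\Xi$,
\item $\omega_i(\sigma)=1$ for at least $m$ indices $i$,
\item $\sum_i\omega_i(\sigma)=t_0$ and $\sum_ii\omega_i(\sigma)=t_1$.
\end{itemize}
The first $m$ pairs with $\omega_i(\sigma)=1$ are called \emph{active}. The elements of $\sigma$ in the active pairs and in the alphabets specify a point of $Q_m\times\Xi=\Omega$. If we change this point and keep the rest of $\sigma$, then we stay in $\cG$ and keep the same active pairs. Thus $\cG$ is partitioned into copies of $\Omega$. We index the copies by a set $\Phi$ and write the members of $\cG$ as $\sigma(\phi,p)$ with $\phi\in\Phi$ and $p\in\Omega$.

The number of members of $\cG$ with prescribed letters is $|\Phi|\,2^m$. By \eqref{eq:pattern} with $i=q$,
\begin{equation}\label{eq:copies}
|\Phi|\,2^m\ge\frac{2^{8m}}{400m^3}\cdot2^{-q-1}N=\frac N{1600\cdot2^v\,m^3}.
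\end{equation}

\medskip
\emph{Step 2: Lines correspond to $k$-sets.} For $\phi\in\Phi$ and a line $\Gamma$, let $\tau(\phi,\Gamma)$ be the intersection of the sets $\sigma(\phi,p)$ with $p\in\Gamma$. It has $k$ elements. We claim that it is contained in no other member of $\cG$.

Indeed, if $\Gamma$ runs along an alphabet of $\Xi$, then $\tau(\phi,\Gamma)$ has no letter of that alphabet, and the added vertex must be such a letter. Otherwise, $\tau(\phi,\Gamma)$ arises by emptying an active pair, say the $i$-th pair. The condition on $t_0$ forces the added vertex to lie in some pair, and the condition on $t_1$ forces it to lie in the $i$-th one. This proves the claim.

In particular, the sets $\tau(\phi,\Gamma)$ are pairwise distinct. Since alphabets and pairs are intervals, the coefficient of $\tau(\phi,\Gamma)$ in $\partial_k\sigma(\phi,p)$ is the same for all $p\in\Gamma$. Now set
\[
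\cU=\{\sigma(\phi,p):\ \phi\in\Phi,\ p\in U_c\},\qquad\cE=\{\tau(\phi,\Gamma):\ \phi\in\Phi,\ \Gamma\in E_c\}.
\]
Let $Z$ be the space of real chains $z$ supported on $\cU$ such that $\partial_kz$ vanishes on $\cE$. By what we have just shown, $Z$ is the direct sum of $|\Phi|$ copies of the solution space of $(U_c,E_c)$.

\medskip
\emph{Step 3: The complex.} Let $K_c$ consist of
\begin{itemize}
\item all sets of at most $k$ vertices,
\item all members of $\cU$,
\item all sets $\{o\}\cup\tau$, where $\tau$ is a $k$-set with $o\notin\tau$ and $\tau\notin\cE$.
\end{itemize}
This is a complex without $(k+1)$-faces, so $\beta_k(K_c)=\dim\ker\partial_k$. Write $o*z'$ for the chain obtained by adding $o$ to every face of a chain $z'$. Each $k$-chain of $K_c$ is uniquely of the form $z+o*z'$, where $z$ is supported on $\cU$, and $z'$ is a $(k-1)$-chain that avoids $o$ and vanishes on $\cE$. Its boundary is
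\[
\partial_kz+z'-o*\partial_{k-1}z'.
\]
This vanishes if and only if $z'=-\partial_kz$, which is an admissible choice exactly when $z\in Z$. Hence $\beta_k(K_c)=\dim Z$.

By Lemma~\ref{lem:lines} and Proposition~\ref{prop:system}, we get $\beta_k(K_c)=0$ for $c\in\cC_1$ and $\beta_k(K_c)\ge|\Phi|\,2^m/10$ for $c\in\cC_0$. Since $2^v\le2^{14}(168m)^4$ and $f_k(K_c)\le N$, the asserted bound follows from \eqref{eq:copies}.

\medskip
\emph{Step 4: Locality and density.} The sets $\sigma(\phi,p)$ and $\tau(\phi,\Gamma)$ do not depend on $c$. So locality is inherited from Lemma~\ref{lem:lines}. A member of $\cE$ contains at most one letter of the alphabet with four letters. Therefore every $(k+1)$-set containing $o$ and at least two of these letters is a face. This accounts for $11$ patterns on $5$ vertices. As $n\ge4q^2\ge200$, inequality \eqref{eq:pattern} gives
\[
f_k(K_c)\ge\frac{11}{32}\Big(1-\frac{50}n\Big)N\ge\frac N4.\qedhere
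\]
\end{proof}

We can now prove the main result of the paper.

\begin{thm}[The gap promise cannot be removed]\label{thm:dense}
There is $\eps_0>0$ such that the following holds for all $0<\eps\le\eps_0$, all even $n\ge1/\eps$ and $k=n/2-1$. Every quantum algorithm which distinguishes $k$-dense complexes on $n$ vertices with $\beta_k=0$ from those with $\beta_k\ge3\eps f_k$ makes at least $\exp(\eps^{-1/15})$ membership queries. The same bound holds for estimating $\beta_k/f_k$ up to an error $\eps$.
\end{thm}

\begin{proof}
Let $C$ be as in Proposition~\ref{prop:dense}, and let $d$ be the largest integer with $C(4d^2)^7\le1/(3\eps)$. Then $d$ is of order $\eps^{-1/14}$. For small $\eps$, we therefore have $d\ge2$ and $Cm^2\le1/\eps\le n$. Applied to the complexes $K_c$, the algorithm distinguishes $\cC_0$ from $\cC_1$. By Proposition~\ref{prop:hiding}, the number of its queries exceeds
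\[
\kappa/2=\exp\big(\Omega(\eps^{-1/14}/\log(1/\eps))\big).
\]
This is at least $\exp(\eps^{-1/15})$ for small $\eps$. An estimate with error $\eps$ distinguishes the two cases, which gives the last assertion.
\end{proof}

\begin{rem}
Sample access does not help. In a $k$-dense complex, a random $(k+1)$-set is a face with probability at least $1/4$. By rejection sampling, $T$ samples can thus be produced with $O(T)$ membership queries, except with probability $1/100$. A constant number of repetitions restores the success probability. So up to a constant factor, the bound of Theorem~\ref{thm:dense} applies to the total number of queries and samples, and hence to the model of Theorem~\ref{thm:upper}.
\end{rem}

\section{Complexes of bounded degree}\label{sec:bounded}

In this section we turn to star queries and normalize by the number of vertices. Let $\mathsf Q_{D,k}(\eps)$ be the least $T$ such that for every $n$, some quantum algorithm with $T$ star queries estimates $\beta_k/n$ up to an error $\eps$ on all complexes with $n$ vertices and vertex degrees at most $D$.

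\begin{thm}[Query complexity in bounded degree]\label{thm:bounded}
As $\eps\to0$, we have
\[
\mathsf Q_{D,k}(\eps)\le\exp\big(O_D(1/\eps)\big)\qquad\text{and}\qquad\mathsf Q_{8,2}(\eps)\ge\exp\big(\Omega(\eps^{-1/2}/\log(1/\eps))\big).
\]
\end{thm}

For the lower bound we represent unknowns by surfaces and equations by circles. Reductions of this kind are due to Edelsbrunner and Parsa \cite{EP14} and to Ding, Kyng, Probst Gutenberg and Zhang \cite{DKPZ22}.

\begin{proof}
\emph{Upper bound.} We may assume that $k\le D$. Give each vertex $2^D$ slots, and assign every $k$-face to a slot of its least vertex, in lexicographic order. Let $H$ act as $\Delta_k$ on the occupied slots and as the identity on the others. A row of $H$ can be computed with $O_D(1)$ star queries, and a uniformly random slot costs no query. The kernel of $H$ has relative dimension $\beta_k/(2^Dn)$. The normalized eigenvalue counting measure of $H$ obeys the bound of Proposition~\ref{prop:small}. So the proof of Theorem~\ref{thm:upper}, with error $2^{-D}\eps$, gives the claim.

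\medskip
\emph{Lower bound.} We build a two-dimensional complex from $\cS_c$. For each $(b,x)\in\cB\times Q_m$, take a circle with three vertices $o_i$, $i\in\Z/3\Z$, and let $\Sigma_{b,x}=\sum_i[o_i,o_{i+1}]$ be its fundamental cycle. For each $(a,x)\in\cA\times Q_m$, take the oriented surface of an icosahedron. Remove from it one open triangle for each of the at most three terms in which $a$ occurs, choosing these triangles pairwise vertex-disjoint.

For every $b$, $j\le j_b$ and $x$, consider the hole for the term $(b,j)$ in the icosahedron of $(a(b,j),x+\theta_{b,j})$. Label its vertices $p_i$, $i\in\Z/3\Z$, along the boundary orientation. With $s=s_{b,j}(x)$, we join the hole to the circle of $(b,x)$ by the cylinder consisting of the triangles
\[
\{p_i,\,p_{i+1},\,o_{s(i+1)}\},\qquad\{p_i,\,o_{si},\,o_{s(i+1)}\},\qquad i\in\Z/3\Z.
\]
Together with its cylinders, each punctured icosahedron is a connected oriented surface. The cylinder above contributes $s\,\Sigma_{b,x}$ to the boundary of this surface.

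Every edge outside the circles lies in exactly two triangles. Hence a $2$-cycle restricts on the surface of $(a,x)$ to a multiple $u_a(x)$ of the fundamental chain. The boundary of such a chain vanishes on the circle of $(b,x)$ if and only if \eqref{eq:system} holds at $x$. Thus $\beta_2$ is the dimension of the solution space of $\cS_c$.

The vertices on the icosahedra have degree at most $5+2$, and those on the circles have degree at most $2+3\cdot2$. The vertex set does not depend on $c$. The star of a vertex involves only signs $s_{b,j}(x)$ for a single pair $(b,x)$, so the star functions form a local family. The number of vertices satisfies
\[
n\le(12\cdot63+3\cdot84)\,m2^m=1008\,m2^m.
\]
By Proposition~\ref{prop:system}, we have $\beta_2/n\ge1/(10080\,m)$ on $\cC_0$ and $\beta_2=0$ on $\cC_1$. Take the largest $d$ with $10080\cdot4d^2\le1/(3\eps)$. Then $d$ is of order $\eps^{-1/2}$, and Proposition~\ref{prop:hiding} gives $\mathsf Q_{8,2}(\eps)>\kappa/2=\exp(\Omega(d/\log d))$.
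\end{proof}

\section{Supplement: Interpolation with small integer coefficients}\label{sec:supplement}

It remains to prove Lemma~\ref{lem:interpolation}. We use the probabilistic polynomials for the OR function from Aspnes, Beigel, Furst and Rudich \cite{ABFR94}, and keep track of their coefficients. The parameters are those of \eqref{eq:param}.

\begin{proof}[Proof of Lemma~\ref{lem:interpolation}]
For a function on $Q_m$, let $\|\cdot\|$ denote the sum of the absolute values of its coefficients in the monomial basis. This norm is submultiplicative, because $x^Sx^{S'}=x^{S\cup S'}$ on $Q_m$.

Fix $u\in U$. Let $z_i=x_i$ if $u_i=0$, and $z_i=1-x_i$ if $u_i=1$. Put $t=\lfloor d/\ell\rfloor$. For $1\le j\le\ell$ and $1\le h\le t$, choose independent random sets $R_{j,h}\subseteq\{1,\dots,m\}$, where $R_{j,h}$ contains each index independently with probability $2^{-j}$. Define
\[
P_u(x)=\prod_{j=1}^\ell\prod_{h=1}^t\Big(1-\sum_{i\in R_{j,h}}z_i\Big).
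\]
This function has integer coefficients and belongs to $\cP_d$. Moreover, $P_u(u)=1$ and $\|P_u\|\le(2m+1)^d$.

Let $x$ differ from $u$ in $w\ge1$ coordinates. Take $j=\lceil\log_2w\rceil+1\le\ell$ and $\rho=2^{-j}$, so that $1/4<w\rho\le1/2$. For each $h$, the set $R_{j,h}$ contains exactly one of these $w$ coordinates with probability
\[
w\rho(1-\rho)^{w-1}\ge w\rho(1-w\rho)\ge\frac3{16}.
\]
If this happens for some $h$, then $P_u(x)=0$. Hence $\mathbb P(P_u(x)\ne0)\le(13/16)^t=1/\kappa$. The set $U\setminus\{u\}$ has fewer than $\kappa$ elements, so for some choice of the random sets, $P_u$ vanishes on all of it.

Fix such a choice for every $u\in U$, and put $P=\sum_{u\in U}\chi(u)P_u$. Then $P\in\cP_d$ has integer coefficients and agrees with $\chi$ on $U$. Finally,
\[
\|P\|\le\kappa(2m+1)^d\le\Big(\frac{16}{13}(2m+1)\Big)^d\le(4m)^d\le\Lambda.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

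\bibitem{AGSS23} S.~Apers, S.~Gribling, S.~Sen and D.~Szab\'o, \emph{A (simple) classical algorithm for estimating Betti numbers}, Quantum \textbf{7} (2023), 1202.

\bibitem{ABFR94} J.~Aspnes, R.~Beigel, M.~Furst and S.~Rudich, \emph{The expressive power of voting polynomials}, Combinatorica \textbf{14} (1994), 135--148.

\bibitem{BBCMW01} R.~Beals, H.~Buhrman, R.~Cleve, M.~Mosca and R.~de~Wolf, \emph{Quantum lower bounds by polynomials}, J. ACM \textbf{48} (2001), 778--797.

\bibitem{BCK15} D.~W.~Berry, A.~M.~Childs and R.~Kothari, \emph{Hamiltonian simulation with nearly optimal dependence on all parameters}, Proc. 56th FOCS (2015), 792--809.

\bibitem{Ber+24} D.~W.~Berry, Y.~Su, C.~Gyurik, R.~King, J.~Basso, A.~Del Toro Barba, A.~Rajput, N.~Wiebe, V.~Dunjko and R.~Babbush, \emph{Analyzing prospects for quantum advantage in topological data analysis}, PRX Quantum \textbf{5} (2024), 010319.

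\bibitem{BMN23} M.~Black, W.~Maxwell and A.~Nayyeri, \emph{An incremental span-program-based algorithm and the fine print of quantum topological data analysis}, arXiv:2307.07073 (2023).

\bibitem{CC24} C.~Cade and P.~M.~Crichigno, \emph{Complexity of supersymmetric systems and the cohomology problem}, Quantum \textbf{8} (2024), 1325.

\bibitem{CK24} M.~Crichigno and T.~Kohler, \emph{Clique homology is $\mathsf{QMA}_1$-hard}, Nat. Commun. \textbf{15} (2024), 9846.

\bibitem{DKPZ22} M.~Ding, R.~Kyng, M.~Probst Gutenberg and P.~Zhang, \emph{Hardness results for Laplacians of simplicial complexes via sparse-linear equation complete gadgets}, Proc. 49th ICALP (2022).

\bibitem{EP14} H.~Edelsbrunner and S.~Parsa, \emph{On the computational complexity of Betti numbers: reductions from matrix rank}, Proc. 25th SODA (2014), 152--160.

\bibitem{Ele10} G.~Elek, \emph{Betti numbers are testable}, in: Fete of Combinatorics and Computer Science, Bolyai Soc. Math. Stud. \textbf{20}, Springer, 2010, 139--149.

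\bibitem{Fri98} J.~Friedman, \emph{Computing Betti numbers via combinatorial Laplacians}, Algorithmica \textbf{21} (1998), 331--346.

\bibitem{GCD22} C.~Gyurik, C.~Cade and V.~Dunjko, \emph{Towards quantum advantage via topological data analysis}, Quantum \textbf{6} (2022), 855.

\bibitem{Hay22} R.~Hayakawa, \emph{Quantum algorithm for persistent Betti numbers and topological data analysis}, Quantum \textbf{6} (2022), 873.

\bibitem{Kit95} A.~Yu.~Kitaev, \emph{Quantum measurements and the Abelian stabilizer problem}, arXiv:quant-ph/9511026 (1995).

\bibitem{LGZ16} S.~Lloyd, S.~Garnerone and P.~Zanardi, \emph{Quantum algorithms for topological and geometric analysis of data}, Nat. Commun. \textbf{7} (2016), 10138.

\bibitem{LKBH26} D.~Lowe, M.~S.~Kim, R.~Bondesan and R.~Hayakawa, \emph{Complexity of normalized persistence problems for topological data analysis and local Hamiltonians}, arXiv:2607.03278 (2026).

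\bibitem{Luc94} W.~L\"uck, \emph{Approximating $L^2$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. \textbf{4} (1994), 455--481.

\bibitem{MGB22} S.~McArdle, A.~Gily\'en and M.~Berta, \emph{A streamlined quantum algorithm for topological data analysis with exponentially fewer qubits}, arXiv:2209.12887 (2022).

\bibitem{SL23} A.~Schmidhuber and S.~Lloyd, \emph{Complexity-theoretic limitations on quantum algorithms for topological data analysis}, PRX Quantum \textbf{4} (2023), 040349.

\bibitem{Smo87} R.~Smolensky, \emph{Algebraic methods in the theory of lower bounds for Boolean circuit complexity}, Proc. 19th STOC (1987), 77--82.

\bibitem{SSW26} S.~Strelchuk, S.~Subramanian and A.~Weso{\l}owski, \emph{Average-case hardness of Betti number estimation}, arXiv:2609.12777 (2026).

\bibitem{Tha+26} D.~Thanos, C.~Leditto, A.~Weso{\l}owski, A.-I.~Lefterovici and M.~Yaghubi Rad, \emph{Quantum log-determinant methods for torsion-sensitive topological data analysis}, arXiv:2609.40216 (2026).

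\end{thebibliography}

\end{document}
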